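\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\hc}{\widehat c}
\newcommand{\wM}{\widetilde M}
\newcommand{\oeta}{\overline\eta}
\newcommand{\subs}[1]{\medskip\noindent{\it #1}\smallskip}

\begin{document}

\title{A Llarull theorem for torsion homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Llarull's rigidity theorem to maps of arbitrary codimension which represent only a torsion homology class. Let $f$ be an area non-increasing map from a closed connected spin or pin$^\pm$ manifold of dimension $n\geq3$, with scalar curvature at least $n(n-1)$, to a spherical space form of any larger dimension. If $f$ is homologically essential, then it is a totally geodesic isometric immersion. This gives the sharp upper bound for Gromov's area invariant of the torsion classes of spherical space forms. The obstruction is the fractional part of a reduced $\eta$ invariant.
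\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $M$ be a closed connected spin manifold of dimension $n\geq3$ whose scalar curvature satisfies $\Sc\geq n(n-1)$. Llarull \cite{Ll} proved that an area non-increasing map of non-zero degree from $M$ to the unit sphere $S^n$ is an isometry. Gromov \cite[Section 2]{Gr1} turned this into an invariant of a class $h\in H_n(X,\Z)$ in a Riemannian manifold $X$. One asks how large the scalar curvature of a spin manifold can be, if it represents $h$ by an area decreasing map. Gromov discusses the finiteness of such invariants and evaluates them for surfaces and complex projective spaces. He conjectures that for rational classes in symmetric spaces the extremal cycles are homogeneous.

These evaluations concern classes of infinite order. The definition also applies to torsion classes, although Gromov's questions do not single them out. The first case is the following problem.

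\smallskip
{\it Can a metric on $\R P^n$ with $\Sc>n(n-1)$ admit an area non-increasing map to a round $\R P^N$ which is non-trivial on fundamental groups?}
\smallskip

For $N=n$ it cannot, by Llarull's theorem on the double covers. For $n=3$ it cannot, by the area estimate of Bray, Brendle, Eichmair and Neves \cite{BBEN}. For $N>n\geq4$ we know of no earlier upper bound on the scalar curvature, sharp or not. Here the lifted map $S^n\to S^N$ is null-homotopic, and compressing it into an $n$-sphere destroys the bound on areas.

We answer the question in the negative for all $N>n\geq 3$. If $\Sc\geq n(n-1)$, such a map is an isometry onto a projective subspace. More generally, Theorem \ref{main} treats every spherical space form as target and every non-zero torsion class in it. The domain can be any spin or pin$^\pm$ manifold which represents the class. Corollary \ref{gromov} deduces the sharp value $n(n-1)$ for Gromov's problem.

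The idea comes from Zhang's mod 2 index theorem \cite{Z}. Zhang computes the reduced $\eta$ invariant of a pin$^-$ manifold by following the classifying map of a double cover to a real projective space. The reduced $KO$-theory of that space is a finite cyclic group, and the invariant is a dyadic fraction. We make a complex version of this computation twice. In codimension zero, it shows that a certain $\eta$ invariant of $M$ is not an integer. In large codimension, along the given map, the curvature hypothesis rules out spectral flow. The computation then holds in $\R$, and not only modulo $\Z$. But a homomorphism from a finite group to $\R$ is zero.

Several other ingredients are borrowed. The path of connections is the one with which Li, Su and Wang \cite{LSW} proved Llarull's theorem in odd dimensions; see also B\"ar \cite{Ba}. The curvature estimate is Llarull's, in the trace form due to Listing (\cite{Li}, \cite[Section 4.2]{Gr2}). The use of $\eta$ invariants of flat bundles in positive scalar curvature goes back to Atiyah, Patodi and Singer \cite{APS}, and was developed by Botvinnik and Gilkey \cite{BG}. Gilkey \cite{G} introduced the $\eta$ invariants of even dimensional pin$^c$ manifolds.

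The extensions of Llarull's theorem in \cite{GS}, \cite{To} have targets of dimension at most $n$, and the systolic inequality of \cite{CHZ} concerns rational classes. For maps which decrease lengths, a non-sharp bound follows from the Urysohn width theorem of \cite{O}. That argument is not available here, since a bound on areas does not control lengths. We keep a hypothesis of spin type throughout, so we do not address Gromov's finiteness question for non-spin cycles \cite[2.J]{Gr1}.

The plan is as follows. Section 1 collects some algebra. Section 2 introduces the Dirac operators and the analytic index, and Section 3 the topological index. In Section 4 we identify the two indices and derive the main theorem from a vanishing theorem for $\eta$ invariants. Section 5 proves the vanishing theorem. An Appendix gives two consequences, a Borsuk-Ulam theorem for maps into Hilbert space and an eigenvalue inequality of Lichnerowicz type.

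\section{Algebraic preliminaries}

This Section fixes notation and records three lemmas. Part a) concerns Clifford actions, part b) connections over spheres, and part c) groups which act freely on spheres.

\subs{a). Clifford actions}

Let $W$ be a Hermitian vector space, and let $\langle\ ,\ \rangle$ be the real part of its scalar product. We write $S(W)$ for the unit sphere. On any oriented unit sphere, $\theta$ denotes the rotation invariant volume form of total integral $1$.

Let $\Lambda^\pm$ be the even and odd parts of the complex exterior algebra of $W$. For $v\in W$, the self-adjoint operator $\hc(v)=v\wedge+(v\wedge)^*$ exchanges $\Lambda^+$ and $\Lambda^-$. For $\sigma\in U(W)$ one has
\begin{equation}\label{cliff}
\hc(v)\hc(v')+\hc(v')\hc(v)=2\langle v,v'\rangle,\qquad \sigma\,\hc(v)\,\sigma^{-1}=\hc(\sigma v).
\end{equation}

For a finite group $\Gamma$, let $R(\Gamma)$ be the complex representation ring and $I(\Gamma)$ the ideal of elements of dimension zero. If $W\neq0$ is a unitary representation of $\Gamma$, put
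$$\lambda(W)=\Lambda^+-\Lambda^-\in I(\Gamma).$$
The character of $\lambda(W)$ is $\sigma\mapsto\det(1-\sigma|_W)$.

\subs{b). Connections over spheres}

For $x\in S(W)$, let $u(x)=\hc(x):\Lambda^+\to\Lambda^-$. The map $u$ represents a generator of $K^1(S(W))$ \cite{ABS}. The one-form $\kappa=u^{-1}du$ is given on $v\in T_xS(W)$ by $\kappa(v)=\hc(x)\hc(v)$. It is skew-adjoint, and by (\ref{cliff}),
\begin{equation}\label{kappa}
\kappa(v)\kappa(v')=-\hc(v)\hc(v'),\qquad \kappa(v)\kappa(v')+\kappa(v')\kappa(v)=-2\langle v,v'\rangle .
\end{equation}
On the trivial bundle $\Lambda^+$ over $S(W)$, consider the $U(W)$-invariant unitary connections
\begin{equation}\label{path}
\nabla^t=d+t\kappa,\qquad 0\leq t\leq1 .
\end{equation}
The map $u$ carries $\nabla^1$ to the trivial connection on $\Lambda^-$.

For any path of connections $\nabla^t$ with curvatures $R^t$, the Chern-Simons form is
$${\rm cs}(\nabla^t)=\frac{\sqrt{-1}}{2\pi}\int_0^1{\rm tr}\left[\frac{d\nabla^t}{dt}\exp\left(\frac{\sqrt{-1}}{2\pi}R^t\right)\right]dt .$$

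\begin{lemma}\label{sphere}
The path (\ref{path}) has the following properties.

{\rm i).} $R^t(v,v')=-t(1-t)[\kappa(v),\kappa(v')]$.

{\rm ii).} $[\nabla^{1/2}_z,\kappa(Y)]=\kappa(\nabla^S_zY)$ for tangent vector fields $z,Y$, where $\nabla^S$ is the Levi-Civita connection of $S(W)$.

{\rm iii).} ${\rm cs}(\nabla^t)=\pm\theta$.
\end{lemma}

\begin{proof}
Part i) follows from $d\kappa=-\kappa\wedge\kappa$.

The Euclidean derivative of $Y$ along $z$ is $\nabla^S_zY-\langle z,Y\rangle x$. So the derivative of $\hc(x)\hc(Y)$ along $z$ is $\kappa(\nabla^S_zY)+\frac12[\hc(z),\hc(Y)]$. By (\ref{kappa}), the last term cancels $\frac12[\kappa(z),\kappa(Y)]$. This gives ii).

By i), ${\rm cs}(\nabla^t)$ is a linear combination of the forms ${\rm tr}[\kappa^{2j+1}]$. The group ${\rm Spin}(W)$ acts on $\Lambda^\pm$ compatibly with $\hc$, so these forms are $SO(W)$-invariant. An invariant form of positive degree on a sphere is a multiple of $\theta$. Finally, ${\rm cs}(\nabla^t)$ represents the odd Chern character of $u$ up to sign. Its integral is $\pm1$, because $u$ is a generator.
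\end{proof}

We also need the counterpart for even dimensional spheres. Let $n$ be even, and let $\Sigma$ be an irreducible complex Clifford module of $\R^{n+1}$. It has dimension $2^{n/2}$, and we again write $\hc(v)$ for its self-adjoint generators. Over $S^n$, the unitary connection
\begin{equation}\label{half}
\nabla^\Sigma=d+\tfrac12\hc(x)\hc(dx)
\end{equation}
is invariant under $x\mapsto-x$ and commutes with the involution $\hc(x)$. The eigenbundles $\Sigma_\pm$ of $\hc(x)$ are the half spinor bundles of $S^n$. Hence (cf. \cite{LM})
\begin{equation}\label{bott}
{\rm ch}(\Sigma_+)-{\rm ch}(\Sigma_-)=\pm2[\theta].
\end{equation}

\subs{c). Groups acting freely on spheres}

From now on, $V$ is a real orthogonal representation of a finite group $\Gamma$ which acts freely on $S(V)=S^N$. The quotient $X=S^N/\Gamma$ carries the metric of curvature $1$. Put $V_\C=V\otimes\C$.

\begin{lemma}\label{finite}
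The ideal $\lambda(V_\C)R(\Gamma)$ has finite index in $I(\Gamma)$.
\end{lemma}

\begin{proof}
The character of $\lambda(V_\C)$ vanishes at $1$ and nowhere else. After tensoring with $\C$, both ideals therefore become the space of class functions which vanish at $1$.
\end{proof}

The quotient is $\widetilde K^0(S(V_\C)/\Gamma)$. For $\Gamma=\Z_2$ it is the cyclic group generated by $1-\gamma$, where $\gamma$ is the sign representation. This is the complex analogue of the group in which the topological index of \cite{Z} is read off.

Every Sylow subgroup $P$ of $\Gamma$ is cyclic or generalized quaternion, and $H_n(P,\Z)=0$ for even $n>0$ (cf. \cite[Chapter VI, Section 9]{Br}).

\begin{lemma}\label{euler}
Let $P$ be a Sylow subgroup of $\Gamma$, and let $n$ be odd. Then $H^{n+1}(P,\Z)$ is generated by Euler classes of unitary representations of dimension $(n+1)/2$.
\end{lemma}

\begin{proof}
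The group $P$ has a unitary representation $W_0$ of dimension $d=1$ or $2$ with a free action on $S(W_0)$. The manifold $S(W_0)/P$ has dimension $2d-1$. By the Gysin sequence, multiplication by the Euler class $e(W_0)$ maps $H^i(P,\Z)$ onto $H^{i+2d}(P,\Z)$ for every $i\geq0$. So $H^{n+1}(P,\Z)$ equals $e(W_0)^kH^0(P,\Z)$ or $e(W_0)^kH^2(P,\Z)$ for some $k$. Every element of $H^2(P,\Z)$ is the Euler class of a one dimensional representation.
\end{proof}

\section{Dirac operators and $\eta$ invariants}

Here we set up the analysis, for both parities of the dimension. Part a) specifies the manifolds, part b) defines their Dirac operators, and part c) defines the analytic index.

\subs{a). Admissible manifolds}

All manifolds are closed and of dimension $n\geq3$, and all maps are smooth. Connectedness is assumed only where it is stated.

\begin{defn}\label{adm}
A Riemannian manifold $M$ of dimension $n$ is {\it admissible} if $w_2(TM)$ is the reduction of a torsion class in $H^2(M,\Z)$, and if $M$ is oriented in case $n$ is odd.
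\end{defn}

The class $w_1^2$ is always the reduction of a torsion class. So the condition on $w_2$ holds for spin and pin$^\pm$ manifolds. It holds for spherical space forms, since their $H^2(\,\cdot\,,\Z)$ is finite and their $H^3(\,\cdot\,,\Z)$ is torsion free. It also passes to finite covers.

\subs{b). The Dirac operators}

Let $M$ be admissible, and let $o$ be its orientation line bundle. Put $T'=TM$ if $n$ is odd, and $T'=TM\oplus o$ if $n$ is even. Then $T'$ is oriented and of odd rank, and $w_2(T')$ is the reduction of a torsion class. We choose a spin$^c$ structure on $T'$ together with a flat unitary connection on its determinant line bundle.

Let $S$ be the associated spinor bundle, with the connection induced by the Levi-Civita connection. For a Hermitian bundle $E$ with a unitary connection, set
$$D_E=\sum_{i=1}^nc(e_i)\nabla^{S\otimes E}_{e_i},$$
where $e_1,\dots,e_n$ is a local orthonormal frame of $TM$. This operator is elliptic and self-adjoint. For even $n$ it is an operator of the kind studied in \cite{G} and \cite{Z}. Since $o$ and the determinant line bundle are flat, the Lichnerowicz formula reads
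\begin{equation}\label{lich}
D_E^2=\nabla^*\nabla+\frac{\Sc}4+\sum_{i<j}c(e_i)c(e_j)\otimes R^E(e_i,e_j).
\end{equation}

Suppose that $n$ is even. On the orientation cover, $o$ has a canonical unit section $\nu$, and $\omega=\sqrt{-1}\,c(\nu)$ is the chirality operator up to sign. It anticommutes with the lift of $D_E$, and the deck transformation changes it to $-\omega$.

\subs{c). The analytic index}

For a Dirac operator $D$, let $\oeta(D)=\frac12(\eta(D)+\dim\ker D)$ be the reduced $\eta$ invariant \cite{APS}. We use its variation formula in the following form.

\begin{prop}\label{var}
Let $\nabla^t$, $0\leq t\leq1$, be a smooth path of unitary connections on a bundle over $M$, with Dirac operators $D_t$. Put
$$J=\int_M\widehat A(TM)\,{\rm cs}(\nabla^t)\quad\text{if $n$ is odd},\qquad J=0\quad\text{if $n$ is even}.$$
For a sign depending only on conventions, $\oeta(D_1)-\oeta(D_0)\pm J$ is an integer. This integer is zero if every $D_t$ is invertible.
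\end{prop}

\begin{proof}
For odd $n$ this is the formula of Atiyah, Patodi and Singer \cite{APS}, and the integer is the spectral flow; see also \cite{Ge}.

In any dimension, $\oeta(D_t)$ mod $\Z$ is smooth in $t$, and its derivative is the integral of a locally computable density \cite{APS}. For even $n$, this derivative is therefore half of the corresponding derivative on the orientation cover. There the spectrum is symmetric, so the derivative is zero. If every $D_t$ is invertible, the real number $\oeta(D_t)$ is continuous in $t$, and hence constant.
\end{proof}

Let $\wM\to M$ be a principal $\Gamma$-cover. A unitary representation $E$ of $\Gamma$ defines a flat bundle on $M$, which we also call $E$. The assignment $E\mapsto\oeta(D_E)$ extends to a homomorphism
$$\oeta_M:R(\Gamma)\longrightarrow\R .$$

\begin{defn}
The {\it analytic index} of $\alpha\in I(\Gamma)$ is ${\rm ind}^a(\alpha)=\oeta_M(\alpha)$ mod $\Z$.
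\end{defn}

\section{The topological index}

The topological index is the degree of an equivariant map to an $n$-sphere, divided by the order of the group. We define it in a). In b) we show that it detects the homology classes of interest.

\subs{a). Test maps}

Let $M$ be admissible, with a principal $\Gamma$-cover $\wM$.

If $n$ is odd, a {\it test map} is an equivariant map $F:\wM\to S(W)$, where $W$ is any unitary representation of $\Gamma$ of dimension $(n+1)/2$. We then put $\alpha_F=\lambda(W)$.

If $n$ is even, we only consider the case where $\Gamma=\Z_2$ and $\wM$ is the orientation cover. A {\it test map} is then an odd map $F:\wM\to S^n$, and we put $\alpha_F=2^{n/2-1}(1-\gamma)$.

In both cases $\alpha_F\in I(\Gamma)$, and $F$ is a map between oriented $n$-manifolds.

\begin{defn}
The {\it topological index} of a test map is
$${\rm ind}^t(F)=\frac{\deg F}{|\Gamma|}=\frac1{|\Gamma|}\int_{\wM}F^*\theta\quad({\rm mod}\ \Z).$$
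\end{defn}

\subs{b). Essential maps}

Let $f:M\to X=S^N/\Gamma$ be a map with $N>n$. It induces a $\Gamma$-cover $\wM\to M$ and an equivariant map $\widetilde f:\wM\to S^N$. For $X=\R P^N$, let $w$ be the generator of $H^1(X,\Z_2)$.

\begin{defn}\label{ess}
The map $f$ is {\it essential} in either of the following cases.

i). $n$ is odd and $f_*[M]\neq0$ in $H_n(X,\Z)$.

ii). $n$ is even, $X=\R P^N$, $f^*w=w_1(TM)$, and $f_*[M]\neq0$ in $H_n(X,\Z_2)$.
\end{defn}

Since $n<N$, we have $H_n(X,\Z)=H_n(\Gamma,\Z)$. This group is finite, and it is zero for even $n$. So i) covers all non-zero integral classes. Case ii) adds the non-orientable projective subspaces. In particular, every map $\R P^n\to\R P^N$ which is non-trivial on fundamental groups is essential.

\begin{prop}\label{detect}
If $f$ is essential, there is a subgroup $P\subset\Gamma$ such that the $P$-cover $\wM\to\wM/P$ has a test map $F$ with ${\rm ind}^t(F)\neq0$.
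\end{prop}

\begin{proof}
Let $n$ be even, and take $P=\Gamma$. The cover is classified by a map $M\to\R P^n$, whose mod 2 degree is $\langle f^*w^n,[M]\rangle=1$. Its lift $F$ has odd degree.

Let $n$ be odd. Choose a prime $p$ dividing the order of $h=f_*[M]$, and a Sylow $p$-subgroup $P$. Let $h_P\in H_n(P,\Z)$ be the class of $\wM/P$. It maps to $[\Gamma:P]h\neq0$, so $h_P\neq0$. The Bockstein map is an isomorphism
$${\rm Hom}(H_n(P,\Z),\R/\Z)=H^n(P,\R/\Z)\longrightarrow H^{n+1}(P,\Z).$$
By Lemma \ref{euler}, there is a unitary representation $W$ of dimension $(n+1)/2$ such that the character corresponding to $e(W)$ does not vanish on $h_P$.

We compute this character in the manner of Cheeger and Simons \cite{CS}. Take a simplicial model $EP\to BP$. Since $S(W)$ is $(n-1)$-connected, there is a piecewise smooth equivariant map $\Phi$ from the $n$-skeleton of $EP$ to $S(W)$. Integrating $\Phi^*\theta$ over lifts of $n$-simplices defines a real cochain $b$ on $BP$. The value of $\delta b$ on an $(n+1)$-simplex is the degree of $\Phi$ on the boundary of a lift. So $\delta b$ is the obstruction cocycle which represents $e(W)$, and the character is $b$ mod $\Z$.

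Now triangulate $\wM/P$ and choose a simplicial classifying map. Its lift, followed by $\Phi$, is an equivariant map $F:\wM\to S(W)$ with $\deg F/|P|\equiv b(h_P)\not\equiv0$ mod $\Z$. An equivariant homotopy makes $F$ smooth.
\end{proof}

\section{A scalar curvature inequality in arbitrary codimension}

This Section contains the main results. In a) we state a vanishing theorem, whose proof is postponed to Section 5. In b) we compare the two indices. The main theorem follows in c), and its application to Gromov's invariant in d).

\subs{a). A vanishing theorem for $\eta$ invariants}

Let $f:M\to X$ be a map, and let $\mu_1\geq\dots\geq\mu_n\geq0$ be the singular values of $df$. Put
\begin{equation}\label{af}
a(f)=\sum_{i\neq j}\mu_i\mu_j .
\end{equation}
The map $f$ is {\it area non-increasing} if $\mu_1\mu_2\leq1$ everywhere. In that case $a(f)\leq n(n-1)$.

\begin{thm}\label{vanish}
Let $M$ be admissible, and let $f:M\to X=S^N/\Gamma$ be a map with $N>n$. Assume one of the following.

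{\rm i).} $\Sc>a(f)$ everywhere.

{\rm ii).} $\Sc\geq n(n-1)$, $f$ is area non-increasing, and on no component of $M$ is $f$ a totally geodesic isometric immersion.

\noindent Then the real number $\oeta_M(\alpha)$ is zero for every $\alpha\in I(\Gamma)$.
\end{thm}

\subs{b). Comparison of the analytic and topological indices}

\begin{thm}\label{index}
Every test map $F$ satisfies ${\rm ind}^a(\alpha_F)=\pm\,{\rm ind}^t(F)$.
\end{thm}

\begin{proof}
Let $n$ be odd. The pullback of (\ref{path}) by $F$ is $\Gamma$-invariant, so it descends to a path of connections on $M$. This path starts at the flat bundle $\Lambda^+$ and ends at a connection isomorphic to the flat bundle $\Lambda^-$. By Lemma \ref{sphere} iii), its Chern-Simons form lifts to the $n$-form $\pm F^*\theta$. So $J=\pm\deg F/|\Gamma|$, and Proposition \ref{var} gives the result.

Let $n$ be even. The pullback of (\ref{half}) by $F$ descends to a connection on the trivial bundle $\Sigma$ over $M$. Let $D'$ be its Dirac operator. Both $\omega$ and $\hc(F)$ change sign under the deck transformation. Hence $\omega\otimes\hc(F)$ descends to an involution of $S\otimes\Sigma$, and it anticommutes with $D'$. It follows that $\eta(D')=0$, and that $\dim\ker D'$ has the parity of the index of $D'$ for this grading.

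That index is half of the corresponding index on $\wM$. By the Atiyah-Singer theorem and (\ref{bott}), the index on $\wM$ is
$$\pm\int_{\wM}\widehat A(T\wM)\,F^*\big({\rm ch}(\Sigma_+)-{\rm ch}(\Sigma_-)\big)=\pm2\deg F .$$
So $\oeta(D')\equiv\frac12\deg F$ mod $\Z$. We join our connection to the trivial one and apply Proposition \ref{var} to get
\begin{equation}\label{even}
2^{n/2}\,\oeta_M(1)\equiv\tfrac12\deg F\quad({\rm mod}\ \Z).
\end{equation}

Finally, $\oeta_M(1)+\oeta_M(\gamma)$ is the reduced $\eta$ invariant of the untwisted operator on $\wM$. That operator has symmetric spectrum. Its kernel has even dimension, because the deck transformation exchanges the two chiralities. Thus $\oeta_M(\gamma)\equiv-\oeta_M(1)$ mod $\Z$, and $\oeta_M(\alpha_F)$ is congruent to the left side of (\ref{even}).
\end{proof}

\begin{rem}
On $\R P^{8k+2}$, formula (\ref{even}) gives the denominator $2^{4k+2}$ which appears in \cite{Z}. The theorem of \cite{Z} is finer, as it holds modulo $2$ and for all real bundles. We have included a direct proof of (\ref{even}) because we need every even dimension.
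\end{rem}

\subs{c). The main theorem}

Let $\Delta$ be the non-positive Laplacian, and let $L=-\frac{4(n-1)}{n-2}\Delta+\Sc$ be the conformal Laplacian.

\begin{thm}\label{main}
Let $M$ be a connected admissible manifold of dimension $n\geq3$, and let $f:M\to S^N/\Gamma$ be an essential map, where $N>n$ is arbitrary.

{\rm i).} There is a point of $M$ at which $\Sc\leq a(f)$. More precisely, the lowest eigenvalue of $L-a(f)$ is non-positive.

{\rm ii).} If $\Sc\geq n(n-1)$ and $f$ is area non-increasing, then $f$ is a totally geodesic isometric immersion. In particular, $M$ is isometric to the quotient of a great $n$-sphere of $S^N$ by a subgroup of $\Gamma$.
\end{thm}

\begin{proof}
Take $P$ and $F$ from Proposition \ref{detect}, and put $M'=\wM/P$. By Theorem \ref{index}, $\oeta_{M'}(\alpha_F)$ is not an integer. In particular it is not zero. So neither hypothesis of Theorem \ref{vanish} holds for the induced map $M'\to S^N/P$. Every component of $M'$ covers $M$. This proves the first assertions of i) and ii).

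In ii), $\widetilde f$ maps each component of $\wM$ onto a great $n$-sphere by a local isometry. This is a covering of a simply connected space, hence an isometry. So $M$ is the quotient of that sphere by the stabilizer of the component.

Suppose that the lowest eigenvalue of $L-a(f)$ is positive. Choose a smooth function $b\geq a(f)$ for which the same is true of $L-b$. Let $\varphi>0$ be a first eigenfunction of $L-b$. If we multiply the metric by $\varphi^{4/(n-2)}$, the function $\Sc-a(f)$ is replaced by
$$\varphi^{-\frac{n+2}{n-2}}\big(L\varphi-a(f)\varphi\big)>0 .$$
This contradicts the first assertion of i) for the new metric.
\end{proof}

For $M=\R P^n$ and $\Gamma=\Z_2$, part ii) settles the problem stated in the Introduction.

\subs{d). Gromov's invariant}

Gromov measures a cycle $M$ by its stabilized scalar curvature $\Sc^\rtimes(M)$. This is the lowest eigenvalue of $-4\Delta+\Sc$ \cite[1.B]{Gr1}, and it is at least $\min\Sc$.

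\begin{cor}\label{gromov}
Let $3\leq n<N$, and let $h\in H_n(S^N/\Gamma,\Z)$ be non-zero. Consider all oriented admissible manifolds $M$ which represent $h$ by an area non-increasing map. The supremum of $\Sc^\rtimes(M)$ equals $n(n-1)$, and it is attained by a disjoint union of totally geodesic space forms.

If only spin manifolds are allowed, the supremum is at most $n(n-1)$. It equals $n(n-1)$ if $|\Gamma|$ is odd, and also if $\Gamma=\Z_2$ and $n\equiv3$ {\rm(mod $4$)}.
\end{cor}

\begin{proof}
The dimension $n$ is odd, and the map is essential on some component of $M$. On that component, the lowest eigenvalue of $-4\Delta+\Sc$ is at most that of $L$. By Theorem \ref{main} i), the latter is at most $n(n-1)$.

For the lower bound, recall that $H_n(\Gamma,\Z)$ is generated by the images of the groups $H_n(P,\Z)$, with $P$ a Sylow subgroup. The irreducible summands of $V|_P$ have dimension $1$ or $2$ if $P$ is cyclic, and $4$ otherwise. So if $P$ is cyclic or $4$ divides $n+1$, there is a $P$-invariant subspace $V'\subset V$ of dimension $n+1$. The map $S(V')/P\to BP$ is $n$-connected. Hence the totally geodesic space form $S(V')/P$ generates $H_n(P,\Z)$.

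In the remaining case, $P$ is generalized quaternion and $n\equiv1$ (mod 4). Take an invariant subspace of dimension $n-1$. By the Gysin sequence, the cap product with its Euler class is an isomorphism $H_n(C,\Z)\to H_1(C,\Z)$ for every subgroup $C\subset P$, and it is natural in $C$. Since $H_1(P,\Z)$ is generated by the images from cyclic subgroups, so is $H_n(P,\Z)$. The preceding paragraph applies to those subgroups.

Thus $h$ is a sum of classes of totally geodesic space forms. These are admissible and have $\Sc=n(n-1)$. They are spin in the two cases listed at the end of the statement.
\end{proof}

\section{Proof of the vanishing theorem}

We now prove Theorem \ref{vanish}. Part a) reduces it to the invertibility of a family of Dirac operators. Part b) contains the curvature estimate, which settles case i). Part c) treats the equality case and settles case ii).

\subs{a). Reduction to invertibility}

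We regard $\widetilde f$ as a map into $S(V_\C)$, which contains $S(V)$ as a great sphere. Apply Section 1b) with $W=V_\C$. For a unitary representation $E$ of $\Gamma$, the connections $\widetilde f^*\nabla^t$ on $\Lambda^+\otimes E$ descend to $M$. Let $D_{t,E}$ be their Dirac operators.

\begin{prop}\label{reduce}
If $D_{t,E}$ is invertible for all $t\in[0,1]$ and all $E$, then $\oeta_M$ vanishes on $I(\Gamma)$.
\end{prop}

\begin{proof}
The operators $D_{0,E}$ and $D_{1,E}$ are conjugate to the Dirac operators of the flat bundles $\Lambda^+\otimes E$ and $\Lambda^-\otimes E$. By Lemma \ref{sphere} iii), the Chern-Simons form of the path lifts to $\pm(\dim E)\widetilde f^*\theta$. This is zero, since $\theta$ has degree $2N+1>n$. Proposition \ref{var} therefore gives the equality of real numbers
$$\oeta_M\big(\lambda(V_\C)E\big)=0 .$$
So $\oeta_M|_{I(\Gamma)}$ factors through the finite group of Lemma \ref{finite}. Since it takes values in $\R$, it is zero.
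\end{proof}

\subs{b). The curvature estimate}

We compute locally, on $\wM$. At a given point, choose an orthonormal basis $e_1,\dots,e_n$ and orthonormal tangent vectors $\epsilon_1,\dots,\epsilon_n$ of $S(V_\C)$ such that $d\widetilde f(e_i)=\mu_i\epsilon_i$. Write $c_i=c(e_i)$ and $\kappa_i=\kappa(\epsilon_i)$. These act on different factors of $S\otimes\Lambda^+\otimes E$, so they commute with each other.

For $i\neq j$, the operators $c_ic_j$ and $\kappa_i\kappa_j$ are skew-adjoint and have square $-1$. Hence
$$B_{ij}=c_ic_j\kappa_i\kappa_j$$
is a self-adjoint involution. By (\ref{lich}) and Lemma \ref{sphere} i), every section $\psi$ satisfies
\begin{equation}\label{boch}
\|D_{t,E}\psi\|^2=\|\nabla\psi\|^2+\int_M\Big(\frac{\Sc}4|\psi|^2-2t(1-t)\sum_{i<j}\mu_i\mu_j\langle B_{ij}\psi,\psi\rangle\Big).
\end{equation}
The integrand is at least
\begin{equation}\label{lower}
\tfrac14\big(\Sc-4t(1-t)\,a(f)\big)|\psi|^2\geq\tfrac14\big(\Sc-a(f)\big)|\psi|^2 .
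\end{equation}
No constant here depends on $N$. If $\Sc>a(f)$, all the $D_{t,E}$ are invertible, and Proposition \ref{reduce} proves case i).

\subs{c). The equality case}

Assume ii), and suppose that $D_{t,E}\psi=0$ for some $t$, $E$ and $\psi\neq0$. By (\ref{boch}) and (\ref{lower}), $\psi$ is parallel. We work on a component of $M$ where it does not vanish. There all the inequalities used in (\ref{lower}) are equalities, so
$$t=\tfrac12,\qquad \mu_i\mu_j=1,\qquad B_{ij}\psi=\psi\qquad(i\neq j).$$
As $n\geq3$, all the $\mu_i$ equal $1$. Thus $f$ is an isometric immersion, and we may take any orthonormal frame $e_i$, with $\epsilon_i=d\widetilde f(e_i)$. Multiplying $B_{ij}\psi=\psi$ by $c_ic_j$ gives
\begin{equation}\label{rel}
(c_ic_j+\kappa_i\kappa_j)\psi=0\qquad(i\neq j).
\end{equation}

Fix a point and a tangent vector $z$ there. Choose the frame so that its covariant derivative vanishes at this point. Then $b_i=\nabla^S_z\epsilon_i$ is the value of the second fundamental form on $(z,e_i)$, and it is orthogonal to all the $\epsilon_j$. We differentiate (\ref{rel}) along $z$. Since $\psi$ is parallel, Lemma \ref{sphere} ii) yields
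$$\big(\kappa(b_i)\kappa_j+\kappa_i\kappa(b_j)\big)\psi=0\qquad(i\neq j).$$
By (\ref{kappa}), each $\kappa(b_i)$ anticommutes with each $\kappa_j$. Multiplying on the left by $\kappa_i\kappa_j$, we obtain
$$\phi_i+\phi_j=0\quad(i\neq j),\qquad\text{where }\ \phi_i=\kappa(b_i)\kappa_i\psi .$$
There are at least three indices, so every $\phi_i$ is zero. But $|\phi_i|=|b_i|\,|\psi|$. Hence the second fundamental form vanishes on our component, contrary to ii).

So all the $D_{t,E}$ are invertible in case ii) as well. By Proposition \ref{reduce}, Theorem \ref{vanish} is proved. \qed

\appendix

\section{Two consequences for double covers}

Because Theorem \ref{main} is independent of the codimension, it gives information about all odd functions at once. We record two statements of this kind.

Let $M$ be a connected admissible manifold of dimension $n\geq3$. Let $\wM$ be a double cover with deck transformation $\tau$, whose class $w\in H^1(M,\Z_2)$ satisfies $w^n\neq0$. If $n$ is even, assume that $w=w_1(TM)$. The basic example is $\R P^n$ with an arbitrary metric. Every odd map $\wM\to S^N$ with $N>n$ then descends to an essential map.

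\begin{thm}\label{bu}
Assume that $\Sc\geq n(n-1)$. For every $1$-Lipschitz map $G$ from $\wM$ to a Hilbert space, there is a point $x$ with
$$|G(x)-G(\tau x)|\leq2 .$$
\end{thm}

\begin{proof}
Otherwise $F=\frac12(G-G\circ\tau)$ is odd and $1$-Lipschitz, with $\min|F|>1$. Its image is compact. So these properties persist after orthogonal projection to a suitable finite dimensional subspace. We may regard this subspace as lying in $\R^{N+1}$ with $N>n$.

Now smooth $F$, increasing its Lipschitz constant by an arbitrarily small amount \cite{GW}, and take the odd part again. We get a smooth odd map $F$ whose Lipschitz constant is less than $\min|F|$. The map $f$ induced by $F/|F|$ has $\mu_1<1$. So $a(f)<n(n-1)\leq\Sc$, which contradicts Theorem \ref{main} i).
\end{proof}

The constant $2$ is attained by the standard embedding of the round sphere.

\begin{thm}\label{eig}
For every metric on $M$, there is a probability measure $m$ on $M$ such that all smooth odd functions $u$ on $\wM$ satisfy
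\begin{equation}\label{poinc}
(n-1)\int_M|du|^2\,dm\geq\int_M\Sc\cdot u^2\,dm .
\end{equation}
\end{thm}

\begin{proof}
Consider the functions $(n-1)|dF|^2-\Sc\,|F|^2$ on $M$, where $F$ runs over the smooth odd maps from $\wM$ to Euclidean spaces, and $|dF|$ is the Hilbert-Schmidt norm. They form a convex cone in $C^0(M)$.

No member of this cone is negative everywhere. Indeed, such an $F$ would have no zeros. After adding zero coordinates, $F/|F|$ would induce an essential map $f$, and by the Cauchy-Schwarz inequality
$$a(f)\leq(n-1)|df|^2\leq(n-1)\frac{|dF|^2}{|F|^2}<\Sc .$$
This contradicts Theorem \ref{main} i).

By the Hahn-Banach theorem, there is a non-zero continuous functional on $C^0(M)$ which is non-negative on the cone and non-positive on negative functions. It is a positive multiple of the required measure.
\end{proof}

\begin{rem}
The separation argument is the familiar duality between eigenvalue optimization and embeddings, as in \cite{GHW}. On the round $\R P^n$, summing (\ref{poinc}) over the coordinate functions gives equality for every $m$. So the constant $n-1$ cannot be lowered.

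If $\Sc\geq n(n-1)$, then (\ref{poinc}) says that the first odd eigenvalue with respect to $m$ is at least $n$. Lichnerowicz's eigenvalue estimate gives this bound for the Riemannian measure under the stronger assumption ${\rm Ric}\geq n-1$.
\end{rem}

\end{document}
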